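\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}

\title[Optimal rates in the high activation energy limit]{Optimal rates in the high activation energy limit,\\ before and after singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast an equidiffusional flame approaches its high activation energy limit, a free boundary problem for the heat equation. As long as the limit is a regular classical solution, the error is of order $\ve$. This removes the logarithm from a recent estimate of Fern\'andez Bonder, together with its hypotheses of starshapedness, boundedness and monotonicity. For arbitrary Lipschitz data, with no regularity assumed of the limit, we trap the solution between two limit solutions whose data are shifted by $O(\ve)$ downwards and by $O(\ve\log(1/\ve))$ upwards. This gives the rate $\ve\log(1/\ve)$ through all singularities, for starshaped data and for almost every shift of any datum. An explicit collision of two fronts shows that this logarithm cannot be removed.
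\end{abstract}

\maketitle

\section{Introduction}

In the thermo-diffusive description of a premixed flame with Lewis number one, the mass fraction $Y^\ve\ge0$ of the reactant and the temperature deficit $u^\ve$ differ by a caloric function $w^\ve=Y^\ve-u^\ve$, and $u^\ve$ satisfies
\begin{equation}\label{eq:Peps}\tag{$P_\ve$}
u_t=\Delta u-(u+w^\ve)f_\ve(u),\qquad f_\ve(s)=\frac1{\ve^2}f\Big(\frac s\ve\Big).
\end{equation}
Here $1/\ve$ measures the activation energy. The rate $f$ vanishes on $[1,\infty)$, so nothing burns in the fresh region $\{u^\ve>\ve\}$. When $w^\ve/\ve\to w_0>-1$, the limit problem is
\begin{equation}\label{eq:P}\tag{$P$}
v_t=\Delta v\ \text{ in }\{v>0\},\qquad|\nabla v|=\sqrt{2M(w_0)}\ \text{ on }\partial\{v>0\},
\end{equation}
where $M(W)=\int_{-W}^1(s+W)f(s)\,ds$.

For $w^\ve=0$ the study of this limit goes back to Caffarelli and V\'azquez \cite{CV}; see also \cite{CLW,Weiss}. The dependence on $w_0$ was found by Fern\'andez Bonder and Wolanski \cite{FW00}. The limit is unique under geometric conditions on the data \cite{LVW,Pet,Kim,FW04}, but not in general \cite{PY}. Classical solutions develop singularities, for instance by extinction or by collision of fronts; see \cite{LMZ} for a recent analysis.

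The only rate that we know of for the initial value problem is due to Fern\'andez Bonder \cite[Theorem~3.6]{FB}:
\begin{equation}\label{eq:FB}
-C\Big(\ve\log\frac1\ve+\eta_\ve\Big)\le u^\ve-v\le C(\ve+\eta_\ve),\qquad\eta_\ve=\|w^\ve/\ve-w_0\|_\infty .
\end{equation}
That theorem assumes that $v$ is a regular classical solution with bounded positivity set and strictly starshaped datum. It also requires that $w_0$ be monotone under parabolic dilations, that $f$ be nonincreasing (and $C^2$ up to $1$, unless $w^\ve$ is constant), and that initially $Y^\ve=O(\ve^2)$ in the burnt gas. It is asked in \cite[Section~7]{FB} whether the logarithm is necessary, whether there is a rate without starshapedness, and whether there is one for limits that are not classical. We answer these three questions.

First, for every regular classical solution and data within $O(\ve)$ of $v(\cdot,0)$, we show that
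\[
|u^\ve-v|\le C(\ve+\eta_\ve),
\]
and we locate the front with the same accuracy (Theorem~\ref{thm:classical}). The fresh region may have any shape and may be unbounded, $w_0$ need not be monotone, and $f$ is only Lipschitz. The burnt gas need only start above the ignition temperature, $u_0^\ve\le\theta\ve$ with $\theta<1$. Both this condition and the order $\ve$ are optimal (Remark~\ref{rem:classical}).

Next we drop the classical solution. Let $\varphi$ be any Lipschitz function, let $v_\sigma$ be a limit solution with initial value $(\varphi+\sigma)^+$, and suppose for simplicity that $\eta_\ve=O(\ve)$ and $Y^\ve(\cdot,0)=\varphi^+$. Then, on every bounded time interval,
\begin{equation}\label{eq:introsandwich}
v_{-C\ve}\le(u^\ve-\ve)^+\le v_{C\ve\log(1/\ve)}
\end{equation}
(Theorem~\ref{thm:sandwich}). If $w^\ve$ is not constant we need here a condition on $f$ near $1$, weaker than monotonicity. The rate $\ve\log(1/\ve)$ follows, in $L^1_{\rm loc}$ and locally uniformly in the fresh region, in two situations: for starshaped data, through and beyond extinction (Corollary~\ref{cor:star}), and for the datum $\varphi+\sigma$ with any $\varphi$ and almost every $\sigma$ (Corollary~\ref{cor:generic}). Estimates past singularities are known for approximations of mean curvature flow \cite{NV,ADM}, and the form of \eqref{eq:introsandwich} is that of the theorem of Alfaro, Droniou and Matano \cite{ADM}.

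Finally, the logarithm in \eqref{eq:introsandwich} and in both corollaries is necessary (Theorem~\ref{thm:log}). When two fronts are about to collide, the flame \eqref{eq:Peps} goes out too early, by a time at least $c\,\ve\log(1/\ve)$. So the logarithm in the lower bound of \eqref{eq:FB} can be removed, while a true logarithm may appear in the upper bound after a singularity.

Section~\ref{sec:exact} contains the explicit solutions that we need. Classical limits are treated in Section~\ref{sec:rate} and general ones in Section~\ref{sec:weak}.

\section{Exact solutions}\label{sec:exact}

Throughout the paper we assume
\begin{itemize}
\item[(F)] $f$ is Lipschitz, with constant $L_f$, positive on $(-\infty,1)$ and zero on $[1,\infty)$.
\end{itemize}
Where stated we also use the following condition, which holds if $f$ is nonincreasing near $1$:
\begin{itemize}
\item[(F$_1$)] $\int_s^1f\le Cf(s)$ for $0\le s\le1$.
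\end{itemize}
Fix an interval $\WW=[W_-,W_+]\subset(-1,\infty)$ and let $y_1=2+W_+$. For $y\ge0$ and $W\in\WW$ set
\[
b(y,W)=yf(y-W),\qquad B(y,W)=\int_0^yb(\tau,W)\,d\tau,\qquad g(W)=\sqrt{2M(W)},\qquad g_0=g(W_-).
\]
Then $B=M(W)$ for $y\ge1+W$. Since $M'(W)=\int_{-W}^1f$, the function $g$ is increasing and of class $C^2$. An integration by parts gives $B_W=\int_0^y(f(\tau-W)-f(y-W))\,d\tau$. Hence, with $\hat y=\min\{y,1\}$, almost everywhere
\begin{equation}\label{eq:B}
c\hat y^2\le B\le C\hat y^2,\qquad|B_W|\le C\hat y^2,\qquad|B_{WW}|\le C\hat y,\qquad b+|b_W|\le C\hat y\,\mathbf 1_{\{y\le y_1\}} .
\end{equation}

\subsection{The inner profile}
Let $p=\sqrt{B/M}$, and define $\Theta(s,W)$ by $\Theta_s=p(\Theta,W)$ and $\Theta(0,W)=1+W$. Then
\[
g(W)^2\,\Theta_{ss}=b(\Theta,W)\ \text{ for }s\in\R,\qquad\Theta=1+W+s\ \text{ for }s\ge0 .
\]

\begin{lemma}[Bounds for the profile]\label{lem:profile}
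The function $\Theta$ belongs to $C^2(\R\times\WW)$, and for $s<0$:
\begin{enumerate}
\item[(i)] $0<\Theta\le Ce^{cs}$, $\ c\Theta\le\Theta_s\le C\Theta$ and $0<\Theta_{ss}\le C\Theta$;
\item[(ii)] $|\Theta_W|+|\Theta_{sW}|+|\Theta_{WW}|\le C$;
\item[(iii)] if (F$_1$) holds and $s\ge-1$, then $|\Theta_{sW}|+|\Theta_{WW}|\le C\Theta_{ss}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:B}, for $0<y\le y_1$ we have $cy\le p\le Cy$, $|p_W|\le Cy$ and $|p_y|+|p_{WW}|\le C$. This gives (i). The inverse of $s\mapsto\phi=\Theta-W$ is
\[
Z(\phi,W)=\int_1^\phi\Big(1-\frac{J(\tau,W)}{M(W)}\Big)^{-1/2}d\tau,\qquad J(\phi,W)=\int_\phi^1(\tau+W)f(\tau)\,d\tau .
\]
Since $J$ is affine in $W$, $Z$ is $C^2$ on $\{\phi>-W\}$, and so $\Theta$ is $C^2$.

(ii) The inverse of $s\mapsto\Theta$ is $S(y,W)=y_1-1-W-\int_y^{y_1}d\tau/p(\tau,W)$. The bounds for $p$ give
\[
|S_W|\le C(1+|\log y|),\qquad|S_{yW}|+|S_{WW}|\le C/y,\qquad|S_{yy}|\le C/y^2 .
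\]
The claim follows by differentiating $S(\Theta,W)=s$ and $\Theta_s=p$:
\[
\Theta_W=-pS_W,\qquad\Theta_{sW}=p_y\Theta_W+p_W,\qquad\Theta_{WW}=-p\,(S_{yy}\Theta_W^2+2S_{yW}\Theta_W+S_{WW}).
\]

(iii) Let $I=\int_\phi^1f$. For $-1\le s<0$ we have $1-J/M=\Theta_s^2\ge c$ and $|J|+|J_W|\le CI$. Hence $1\le Z_\phi\le C$, $|Z_{\phi\phi}|\le C$ and $|Z_W|+|Z_{\phi W}|+|Z_{WW}|\le CI$. Differentiating $Z(\phi,W)=s$ we get $|\phi_W|+|\phi_{sW}|+|\phi_{WW}|\le CI$. Finally $I\le Cf(\phi)\le C\Theta_{ss}$, by (F$_1$) and because $\Theta\ge c$.
\end{proof}

\subsection{Two colliding fronts}\label{sec:collision}
Let $N=1$, $w_0\equiv0$ and $g=g(0)$. Define $h\in C^{1,1}(\R)$ by
\[
h(\xi)=g\,(\xi+1)\ \text{ for }\xi\le-1,\qquad h''(\xi)=\tfrac g2\,e^{(1-\xi^2)/4}\ \text{ for }\xi>-1,
\]
and let $A=h'(+\infty)$. On $(-1,\infty)$ we have $h=\xi h'+2h''$, because both sides tend to $0$ at $-1$ and have the same derivative. Thus $\sqrt t\,h(x/\sqrt t)$ is caloric for $x>-\sqrt t$, and $h(\xi)-A\xi$ decreases to $0$ as $\xi\to+\infty$. For $a>0$ let
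\[
V_a(x,t)=\sqrt t\;h^+\Big(\frac{|x|-a}{\sqrt t}\Big)\qquad\text{for }0<t\le t_*=a^2,
\]
and continue $V_a$ for $t>t_*$ as a solution of the heat equation.

This function is uniformly continuous, with initial value $A(|x|-a)^+$. It solves \eqref{eq:P} with two fronts at $\pm r(t)$, $r(t)=a-\sqrt t$, which meet at time $t_*$. For $t\le t_*$,
\begin{equation}\label{eq:Va}
|\partial_xV_a|\ge g\ \text{ in }\{V_a>0\},\qquad V_a\ge g\,(|x|-r(t))^+,\qquad r(t)\le\frac{t_*-t}a .
\end{equation}
For $t<t_*$, the distribution $(\partial_x^2-\partial_t)V_a$ consists of two Dirac masses of weight $g$ at $x=\pm r(t)$.

\section{Rate of convergence to a classical solution}\label{sec:rate}

The two sides of the estimate are proved by different means. The upper bound comes from a barrier for \eqref{eq:Peps}. For the lower bound we turn $u^\ve$ itself into a strict supersolution of \eqref{eq:P}, by means of a gradient estimate.

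\emph{Relation with earlier work.} The upper barrier is an inner profile, depending on $w^\ve/\ve$, composed with an outer supersolution, as in \cite[Proposition~3.4]{FB}. We make the profile constant far on the burnt side, an idea of Petrosyan \cite{Pet}. We absorb the initial layer with the exponentially decaying corrections of Fife and McLeod \cite{FM}. The logarithm in \eqref{eq:FB} comes from the tail of a lower barrier, and we construct no such barrier.

The gradient estimate is a quantitative inequality of Modica type \cite{Mod}. Parabolic inequalities of this kind are proved in \cite{Son,BG}, and a concave correction like ours is used in \cite{HT}. For the gradient bound in the limit of the present problem see \cite{CLW,Weiss}. The dilations of \cite{Pet,FW04,FB} are replaced in this section by a change of the dependent variable. It is suggested by the fact that the linearization of \eqref{eq:P} is a Robin problem \cite{BHL}.

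\subsection{Setting}
We write $\Hop=\partial_t-\Delta$ and $Q_T=\R^N\times(0,T]$. A \emph{perturbation} is a continuous function $W:\R^N\times[0,\infty)\to\WW$ that is caloric for $t>0$ and satisfies $|\nabla W|\le C_W$. By the maximum principle, the bounds need only be checked at $t=0$. If $w^\ve=\ve W$, then \eqref{eq:Peps} is equivalent to
\begin{equation}\label{eq:Y}
\Hop Y+\ve^{-1}b(Y/\ve,W)=0,\qquad Y=u+\ve W .
\end{equation}
Solutions are continuous up to $t=0$, grow at most linearly in $x$, and satisfy $Y\ge0$. Since $b$ is bounded and Lipschitz for $y\ge0$, the Cauchy problem is well posed in this class, and the comparison principle holds for distributional sub- and supersolutions.

Fix $\theta\in(0,1)$ with $\theta+W_->0$; the last inequality is no restriction, as $\theta$ may be increased. Given a Lipschitz function $\varphi:\R^N\to\R$, our assumptions on the data are:
\begin{itemize}
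\item[(W)] $W^\ve=w^\ve/\ve$ and $w_0$ are perturbations, and $\eta_\ve=\|W^\ve-w_0\|_\infty\to0$;
\item[(D)] $\varphi-\rho_\ve\le u^\ve(\cdot,0)\le\max\{\varphi+\rho_\ve,\theta\ve\}$, where $0\le\rho_\ve\to0$.
\end{itemize}
The initial value of the limit is $\varphi^+$. The choice $Y^\ve(\cdot,0)=\varphi^+$ satisfies (D) with $\rho_\ve=O(\ve)$, and so do the data of \cite[Theorem~3.6]{FB}. We set
\[
\delta_\ve=\ve+\eta_\ve+\rho_\ve,\qquad\delta^*_\ve=\delta_\ve+\ve\log\frac1\ve .
\]
A constant is \emph{structural} if it depends only on $N,f,\WW,C_W,\theta$. Note that $|u^\ve-(u^\ve-\ve)^+|\le C\ve$.

We shall use the following computation twice. Let $\psi(y)=2-\tanh(\kappa y)$ with $\kappa>0$. Then $1\le\psi\le3$, $\psi'(0)=-\kappa\le\psi'<0$ and $|\psi''|\le\kappa^2$. Let $\tau(t)=\tau_0e^{\kappa^2L^2t}$ with $0<\tau(T)\le1/\kappa$. At points where $\Hop z\ge0$ and $|\nabla z|\le L$,
\begin{equation}\label{eq:tilt}
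\Hop\big(z+\tau\psi(z)\big)=(1+\tau\psi')\Hop z+\tau\big(\kappa^2L^2\psi-\psi''|\nabla z|^2\big)\ge0 .
\end{equation}

\subsection{A gradient estimate}

\begin{lemma}[Gradient estimate]\label{lem:grad}
Let $\ve\le1$, let $W$ be a perturbation, and let $Y$ solve \eqref{eq:Y} with $|\nabla Y(\cdot,0)|\le L_0$. There are $L$ and $C$, depending only on $L_0$, $T$ and the structure, such that
\[
|\nabla Y|\le\min\Big\{L,\ g(W)+C\,\frac{Y+\ve}{\sqrt t}\Big\}\qquad\text{in }Q_T .
\]
\end{lemma}

\begin{proof}
Let $F=B(Y/\ve,W)$. We prove that $P=\frac12|\nabla Y|^2-F-\omega(Y,t)\le0$ for two functions $\omega$ with $\omega\ge\ve$ and $\omega_Y\ge0$.

The argument uses only $b\ge0$ and \eqref{eq:B}, and these hold uniformly for fine mollifications of $f$. We may therefore mollify $f$ and the initial values of $Y$ and $W$. For fixed $\ve$ the corresponding solutions converge uniformly, and $P\le0$ passes to the limit. Thus we assume that $Y$ is smooth up to $t=0$. By Duhamel's formula $\nabla Y$ is bounded, by a constant that may depend on $\ve$.

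\emph{Step 1: the inequality for $P$.} Write $q=|\nabla Y|$ and $m=F_Y+\omega_Y\ge0$. From $\Hop Y=-F_Y$ and $\Hop W=0$,
\begin{align*}
\Hop P&=-|D^2Y|^2+F_Y^2+\omega_YF_Y+F_{YW}\nabla Y\cdot\nabla W+F_{WW}|\nabla W|^2+\omega_{YY}q^2-\omega_t,\\
\nabla P&=D^2Y\,\nabla Y-m\nabla Y-F_W\nabla W .
\end{align*}
In $\{P>0\}$ we have $q^2\ge2F+2\ve$. By \eqref{eq:B} this gives
\[
|F_W|\le C\min\{q,q^2\},\qquad F_Y+|F_{YW}|\le C\ve^{-1}q\,\mathbf 1_{\{Y\le y_1\ve\}} .
\]
The formula for $\nabla P$ then yields
\[
|D^2Y|^2\ge m^2-\frac{2m}q\big(C_W|F_W|+|\nabla P|\big)\ge m^2-CF_Yq-C\omega_Y-\frac{2m}q|\nabla P| .
\]
Since $-m^2+F_Y^2+\omega_YF_Y\le-\omega_Y^2$, there is a structural $C_0$ such that, in $\{P>0\}$,
\begin{equation}\label{eq:Pineq}
\Hop P-\frac{2m}q|\nabla P|\le\Big(\omega_{YY}+\frac{C_0}\ve\mathbf 1_{\{Y\le y_1\ve\}}\Big)q^2+\Big(C_0-\tfrac12\omega_Y^2-\omega_t\Big).
\end{equation}
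Let $k(y)=1+C_0e^{y_1}(1-e^{-y})$. The first bracket is nonpositive whenever $\omega-\ve k(Y/\ve)$ is affine in $Y$.

\emph{Step 2: the Lipschitz bound.} Take $\omega=\ve k(Y/\ve)+\frac12L_0^2+C_0t$. Then $P\le0$ at $t=0$, the right side of \eqref{eq:Pineq} is nonpositive, and $m/q$ is bounded in $\{P>0\}$. As $P$ is bounded above, the maximum principle gives $P\le0$. Hence $q\le L$. We enlarge $L$ so that $L^2\ge4C_0T$ and $L\ge g_0$.

\emph{Step 3: the bound near the front.} Take $\omega=\ve k(Y/\ve)+L(Y+\ve)/\sqrt t$. In $\{P>0\}$ we have $\omega\le L^2/2$ by Step~2. So this set lies in $\{\sqrt t\ge2\ve/L\}$, and on it
\[
C_0-\tfrac12\omega_Y^2-\omega_t\le C_0-\frac{L^2}{2t}+\frac\omega{2t}\le C_0-\frac{L^2}{4t}\le0 .
\]
Again $P\le0$. Since $2F\le g(W)^2$ and $k$ is bounded, $q^2\le g(W)^2+C(Y+\ve)/\sqrt t$. The claim follows because $g\ge g_0$.
\end{proof}

\subsection{Strict supersolutions and the lower bound}
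The error in Lemma~\ref{lem:grad} is singular at $t=0$, but a bounded change of the function cancels it.

\begin{proposition}[Strict supersolutions below $u$]\label{prop:strict}
Let $u$ solve \eqref{eq:Peps} with perturbation $W$, and let $u(\cdot,0)\ge\varphi$ with $|\nabla\varphi|\le L_0$. There are $L$ and $\gamma\in(0,1)$, depending only on $L_0$, $T$ and the structure, with the following property. For $\ve/\gamma\le\sigma\le1$ there is a uniformly continuous $z\ge0$ on $\overline{Q_T}$, smooth in $Q_T\cap\{z>0\}$, such that
\begin{enumerate}
\item[(i)] $z\le(u-\ve)^+$ and $z(\cdot,0)\ge\varphi-2\sigma$;
\item[(ii)] $\Hop z\ge0$ and $|\nabla z|\le L$ in $Q_T\cap\{z>0\}$;
\item[(iii)] $|\nabla z|\le g(W)-\gamma\sigma$ in $Q_T\cap\{0<z<\gamma\sigma\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\underline Y$ solve \eqref{eq:Y} with datum $(\varphi-\ve)^+$, and let $U=(\underline Y-y_1\ve)^+$. By comparison $\underline Y\le u+\ve W$, so $U\le(u-\ve)^+$. The function $U$ is caloric where it is positive. It is uniformly continuous, by Lemma~\ref{lem:grad} and Duhamel's formula. With $L$ from that lemma, define
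\[
z=\Psi(U,t)=U-\sigma E\Big(\frac U{d(t)}\Big),\qquad E(y)=\int_0^ye^{-s^2}ds,\qquad d(t)=\sqrt{\sigma^2+4L^2t},
\]
and let $j=\sigma/d\in(0,1]$. Then
\[
\Psi_U=1-je^{-U^2/d^2}\in[0,1],\qquad\Psi_t=L^2\Psi_{UU}\ge0,\qquad U-\sigma\le z\le U,
\]
and $\{z>0\}=\{U>0\}$. This gives (i) if $\gamma(1+y_1)\le1$. It also gives (ii), because $\Hop z=\Psi_{UU}(L^2-|\nabla U|^2)$.

For (iii), let $\nu>0$ be small and take $\gamma\le\nu-E(\nu)$. Since $z\ge\Psi(U,0)$, on $\{0<z<\gamma\sigma\}$ we have $U\le\nu\sigma$; also $\ve\le\nu\sigma$. By Lemma~\ref{lem:grad}, on this set
\[
|\nabla z|\le\big(1-je^{-\nu^2}\big)\min\Big\{L,\ g(W)+\frac{C\nu\sigma}{\sqrt t}\Big\}.
\]
Let $j_0=1-g_0/(4L)$. If $j\ge j_0$ and $\nu^2\le g_0/(4L)$, then $|\nabla z|\le g_0/2\le g(W)-g_0j/4$. If $j<j_0$, then $4L^2t\ge(1-j_0^2)d^2$, so $\sigma/\sqrt t\le Cj$. For $\nu$ small we get in this case too
\[
|\nabla z|\le(1-j/2)\big(g(W)+C\nu j\big)\le g(W)-g_0j/4 .
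\]
Since $j\ge\sigma/\sqrt{1+4L^2T}$, (iii) holds after decreasing $\gamma$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Assume (W) and (D). Let $v\ge0$ be uniformly continuous on $\overline{Q_T}$, with $v(\cdot,0)=\varphi^+$. Suppose that, for some $K\ge0$,
\[
\Hop v=0\quad\text{and}\quad|\nabla v|\ge g(w_0)-Kv\qquad\text{in }Q_T\cap\{v>0\}.
\]
Then $v\le(u^\ve-\ve)^++C\delta_\ve$ in $\overline{Q_T}$ when $\delta_\ve$ is small. The constants depend only on $K$, $T$, $\|\nabla\varphi\|_\infty$ and the structure.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:strict} to $u^\ve$ and $\varphi-\rho_\ve$. We take for $\sigma$ a multiple of $\delta_\ve$ so large that $\gamma\sigma\ge\delta_\ve$ and $g(W^\ve)-\gamma\sigma\le g(w_0)$. In \eqref{eq:tilt} take $\kappa=(3K+1)/g_0$ and $\tau_0=3\sigma$. It suffices to show that
\[
D=v-z-\tau\psi(z)\le0 .
\]
This holds at $t=0$, and $D$ is uniformly continuous. If the claim fails, there is therefore $t_1<T$ with $0<\sup_{Q_{t_1}}D\le\sigma$.

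For small $\nu>0$ the function $D-\nu(|x|^2+(2N+1)t)$ has a positive maximum over $\overline{Q_{t_1}}$, at a point $(x_0,t_0)$. There $t_0>0$, $v>0$ and $\nu|x_0|^2\le\sigma$. If $z(x_0,t_0)>0$, then by \eqref{eq:tilt} the heat operator of this function is at most $-\nu$ at that point, which is impossible at a maximum. So $z(x_0,t_0)=0$, and $v(x_0,t_0)\le2\tau+\sigma\le3\tau$.

Let $\bar g=g(w_0(x_0,t_0))$. By Proposition~\ref{prop:strict}(iii), $z(x,t_0)\le(\bar g+o(1))|x-x_0|$ as $x\to x_0$. We use the maximum property in the direction of $\nabla v$ and obtain
\[
\bar g-3K\tau\le|\nabla v(x_0,t_0)|\le(1-\kappa\tau)\bar g+2\nu|x_0| .
\]
Hence $3\sigma\le\tau\le2\sqrt{\nu\sigma}$, which is false for small $\nu$.
\end{proof}

\subsection{The upper barrier}

\begin{proposition}[Upper bound]\label{prop:upper}
There are structural constants $C_1$ and $\theta'<1$, and for every $K\ge1$ there are $\Lambda,\ve_0>0$ depending only on $K$ and the structure, such that the following holds for $\ve\le\ve_0$ and $\ell=C_1\ve\log(1/\ve)$.

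Let $u$ solve \eqref{eq:Peps} with perturbation $W$. Let $z$ be continuous on $\overline{Q_T}$, with at most linear growth, and let $D^2z$ and $z_t$ be locally bounded in $Q_T\cap\{z>-\ell\}$. Suppose that, almost everywhere in $Q_T$,
\begin{equation}\label{eq:z}
\Hop z\ge0\ \text{ in }\{z>-\ell\},\qquad|\nabla z|\le g(W)-\Lambda\ve+K|z|\ \text{ in }\{|z|<\ell\}.
\end{equation}
Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $|\nabla z|\ge g_0/4$ in $\{|z|<\ell\}$;
\item[(b)] $f$ satisfies (F$_1$), or $W$ is constant.
\end{enumerate}
If $u\le\max\{z-C_1\ve,\theta\ve\}$ at $t=0$, then $u\le\max\{z+C_1\ve,\theta'\ve\}$ in $\overline{Q_T}$.
\end{proposition}

\begin{proof}
Here $c,C$ are structural, and we omit the argument $W$ of $b$.

\emph{Construction.} Let $2\mu$ be the minimum of $f$ on $[-W_+,\frac{1+\theta}2]$, and let $y_0=\min\{\frac{1-\theta}2,\mu/L_f\}$. Then
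\begin{equation}\label{eq:stable}
b(y+q)-b(y)\ge q\big(f(y+q-W)-L_fy\big)\ge\mu q\qquad\text{for }0\le y\le y_0,\quad0\le q\le\theta+W .
\end{equation}
By Lemma~\ref{lem:profile}(i) we can fix $s_1\ge2$ and $s_\ve=C\log(1/\ve)$ such that $\Theta\le y_0/2$ for $s\le-s_1$ and $\Theta\le\ve$ for $s\le-s_\ve$. Let $\chi$ be a translate of a fixed smooth nondecreasing function, equal to $0$ for $s\le-s_\ve-1$ and to $1$ for $s\ge-s_\ve$.

Fix $k\in C^{1,1}(\R)$, smooth away from $0$, with $k=1$ for $s\le-s_1$ and $k=0$ for $s\ge0$. On $[-1,0]$ we take $k=-s^2$ in case (a) and $k=0$ in case (b). With a constant $K_1$ to be chosen, let
\[
\Phi(s,W)=\chi(s)\Theta(s,W)+\ve K_1k(s).
\]
If $\ve K_1$ and $\ve$ are small, then $\Phi>0$ and $\Phi_s\ge0$. Moreover $\Phi\le y_0$ for $s\le-s_1$, and $\Phi_s\ge c$ for $s\ge-s_1$. The barrier for \eqref{eq:Y} is
\[
V=\ve\,\Phi(s,W)+\ve q,\qquad s=\frac z\ve-\xi e^{-\mu t/\ve^2},\qquad q=(\theta+W)e^{-\mu t/\ve^2},
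\]
where $\xi>0$ is structural and is fixed below.

We take $C_1$ so large that $\ell>\ve(s_\ve+1+\xi)$. Then $\Phi$ is constant near $\{z\le-\ell\}$, so $D^2V$ and $V_t$ are locally bounded in $Q_T$. Also $|z|<\ell$ wherever $-s_\ve-1\le s\le0$. The second derivative of $\Phi$ jumps only in case (a), on $\{s=0\}$, and this set is then null. Since $\Hop W=0$ and $\Phi_s\Hop z\ge0$, almost everywhere $\Hop V+\ve^{-1}b(V/\ve)\ge\mathcal R_1+\mathcal R_2$, where
\begin{align*}
\mathcal R_1&=\ve^{-1}\big(\mu\xi e^{-\mu t/\ve^2}\Phi_s-\mu q+b(\Phi+q)-b(\Phi)\big),\\
\mathcal R_2&=\ve^{-1}\big(b(\Phi)-\Phi_{ss}|\nabla z|^2\big)-2\Phi_{sW}\nabla z\cdot\nabla W-\ve\Phi_{WW}|\nabla W|^2 .
\end{align*}

\emph{The term $\mathcal R_1$.} For $s\le-s_1$ it is nonnegative by \eqref{eq:stable}. For $s\ge-s_1$ we have $\ve\mathcal R_1\ge(c\mu\xi-C)e^{-\mu t/\ve^2}$, and we fix $\xi$ so that this is nonnegative.

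\emph{The term $\mathcal R_2$.} For $s>0$ and for $s<-s_\ve-1$ the function $\Phi$ is affine in $(s,W)$, so $\mathcal R_2\ge0$. In the remaining range $|z|\le C\ve(1+|s|)$. If $K\ell\le1$, then \eqref{eq:z} gives there $|\nabla z|\le C$ and
\begin{equation}\label{eq:margin}
\ve^{-1}\big(b(\Theta)-\Theta_{ss}|\nabla z|^2\big)=\ve^{-1}\Theta_{ss}\big(g(W)^2-|\nabla z|^2\big)\ge\Theta_{ss}\big(g_0\Lambda-CK(1+|s|)\big).
\end{equation}
By Lemma~\ref{lem:profile}, the quantities $(1+|s|)\Theta_{ss}$, $\Phi_{sW}$ and $\Phi_{WW}$ are bounded, and $|(\chi\Theta)_{ss}|\le C\ve$ for $s\le-s_\ve$. Therefore
\[
\mathcal R_2\ge g_0\Lambda\Theta_{ss}\mathbf 1_{\{s\ge-s_\ve\}}+\frac{b(\chi\Theta+\ve K_1k)-b(\chi\Theta)}\ve-K_1k''|\nabla z|^2-CK .
\]
Let $s_0\in(0,1)$ be a small structural constant. There are three regions.

(A) If $s\le-s_1$, then \eqref{eq:stable} gives $\mathcal R_2\ge\mu K_1-CK$.

(B) Let $-s_0\le s\le0$. In case (a),
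\[
\mathcal R_2\ge K_1\big(g_0^2/8-Cs_0^2\big)-CK\ge K_1g_0^2/16-CK,
\]
by the choice of $s_0$. In case (b) we have $\Phi=\Theta$. The terms containing $\nabla W$ either vanish or are bounded by $C\Theta_{ss}$, by Lemma~\ref{lem:profile}(iii). So \eqref{eq:margin} gives $\mathcal R_2\ge\Theta_{ss}(g_0\Lambda-CK)$.

(C) If $-s_1\le s\le-s_0$, then $\Theta_{ss}\ge c$, and $\mathcal R_2\ge c\Lambda-C(K_1+K)$.

We choose $K_1$ large, then $\Lambda$ large, and finally $\ve_0$ small. Then $V$ is a supersolution of \eqref{eq:Y}.

\emph{Comparison.} At $t=0$ we have $V-\ve W=\ve(\Phi+\theta)\ge\max\{z-\xi\ve,\theta\ve\}$, because $\Phi\ge s^+$. If $C_1\ge\xi$, it follows that $u\le V-\ve W\le\ve(\Phi+\theta)$ in $\overline{Q_T}$. Where $s\le-s_1$ this is at most $\theta'\ve$, with $\theta'=\theta+y_0$. Elsewhere it is at most $\ve(s+C)\le z+C\ve$.
\end{proof}

\subsection{The optimal rate}

\begin{definition}\label{def:regular}
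A \emph{regular classical solution} of \eqref{eq:P} on $[0,T]$ is a function $v=\bar v^+$, where $\bar v$ is Lipschitz on $\overline{Q_T}$, of class $C^{1,1}$ in $x$, caloric in $Q_T\cap\{\bar v>0\}$, and for some $K\ge1$
\[
|\nabla\bar v|+|D^2\bar v|+|\bar v_t|\le K,\qquad\big|\,|\nabla\bar v|-g(w_0)\big|\le K|\bar v| .
\]
\end{definition}

The last inequality follows from the free boundary condition whenever $|\bar v|\ge c\min\{d,1\}$, with $d$ the distance to the free boundary. In particular the regular classical solutions of \cite{FB} are included: one takes for $\bar v$ the extension of \cite[Lemma~3.3]{FB}. The travelling waves of \eqref{eq:P} are included too. For the local existence of smooth solutions see \cite{BL}.

\begin{theorem}[Optimal rate for classical solutions]\label{thm:classical}
Let $v=\bar v^+$ be a regular classical solution of \eqref{eq:P} on $[0,T]$. Assume (F), (W), and (D) with $\varphi=\bar v(\cdot,0)$. There are $C,c>0$, depending only on $K$, $T$ and the structure, such that if $\delta_\ve\le c$, then
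\[
|u^\ve-v|\le C(\ve+\eta_\ve+\rho_\ve)\qquad\text{in }\R^N\times[0,T].
\]
Moreover $u^\ve>\ve$ where $\bar v>C\delta_\ve$, and $u^\ve<\ve$ where $\bar v<-C\delta_\ve$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} gives $v\le(u^\ve-\ve)^++C\delta_\ve$. It remains to prove that
\begin{equation}\label{eq:up}
u^\ve\le\max\{\bar v+C\delta_\ve,\theta'\ve\}.
\end{equation}

\emph{A supercaloric extension.} Let $m=4NK/g_0^2$. Define $\zeta$ by $\zeta(0)=0$ and $\zeta'(y)=\exp(m\min\{(-y)^+,1\})$, and let $\tilde v=\zeta(\bar v)\le\bar v$. Where $|\bar v|<c_1=\min\{1,g_0/(2K)\}$ we have $|\nabla\bar v|\ge g_0/2$. Hence $\{\bar v=0\}$ is null, and
\[
\Hop\tilde v=\zeta'(\bar v)\big(\Hop\bar v+m|\nabla\bar v|^2\big)\ge0\qquad\text{a.e. in }\{-c_1<\bar v<0\}.
\]
Thus $\Hop\tilde v\ge0$ a.e. in $\{\tilde v>-c_1\}$. For some $K'\ge1$ we also have $|\nabla\tilde v|\le K'$ and $\big|\,|\nabla\tilde v|-g(w_0)\big|\le K'|\tilde v|$.

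\emph{Strictness.} In \eqref{eq:tilt} take $L=K'$, $\kappa=4(3K'+1)/g_0$ and $\tau_0=C_2\delta_\ve$, and let $z=\tilde v+\tau\psi(\tilde v)$. We assume that $\delta_\ve$ is small in terms of $C_2$, which is chosen below. Then $\Hop z\ge0$ in $\{z>-\ell\}$. In $\{|z|<\ell\}$ the quantity $|\tilde v|\le|z|+3\tau$ is small, so that $\psi'(\tilde v)\le-\kappa/2$ and $|\nabla\tilde v|\ge g_0/2$. Therefore
\[
\frac{g_0}4\le|\nabla z|\le|\nabla\tilde v|-\frac{\kappa g_0}4\tau\le g(w_0)+K'|z|-\tau\le g(W^\ve)+K'|z|+C\eta_\ve-C_2\delta_\ve .
\]
For $C_2$ large this gives \eqref{eq:z}, with $K'$ in place of $K$, and we are in case (a).

\emph{Initial ordering.} At a point where $u^\ve(\cdot,0)>\theta\ve$, (D) gives $0<u^\ve(\cdot,0)\le\varphi+\rho_\ve$. There $\tilde v(\cdot,0)\ge\varphi-e^m\rho_\ve$, and so $z(\cdot,0)-C_1\ve\ge\varphi+\rho_\ve$ if $C_2$ is large. Proposition~\ref{prop:upper} now applies, and \eqref{eq:up} follows from $z\le\bar v+3\tau$.
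\end{proof}

\begin{remark}\label{rem:classical}
\begin{enumerate}
\item \emph{The order $\ve$ is optimal for every solution with a free boundary.} Let $\bar v(x_0,t_0)=0$ with $t_0>0$, and suppose that $\|u^\ve-v\|_\infty=o(\ve)$ along a sequence. Then $\ve^{-1}u^\ve(x_0+\ve x,t_0+\ve^2t)$ converges locally uniformly, for $t\le0$, to $(\nabla\bar v(x_0,t_0)\cdot x)^+$. The heat operator of these functions is uniformly bounded, while that of the limit is a nonzero singular measure. This is a contradiction.
\item \emph{The condition $\theta<1$ is needed.} The solution with datum $\max\{\varphi,\ve\}$ never reacts, and its limit is caloric.
\item \emph{Long times.} Our constant grows with $T$ through \eqref{eq:tilt}. In the starshaped setting of \cite{FB} no such exponential factor appears.
\end{enumerate}
\end{remark}

\section{Rate of convergence past singularities}\label{sec:weak}

\subsection{Setting and main result}
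In this section we assume that (F$_1$) holds, or else that all the perturbations considered are constant. A \emph{limit solution for $(\varphi,w_0)$} is a locally uniform limit on $\R^N\times[0,\infty)$ of solutions $u^{\ve_j}$, $\ve_j\to0$, that satisfy (W) and (D). It is nonnegative, caloric where it is positive, and has initial value $\varphi^+$.

\begin{theorem}[Two-sided estimate for arbitrary data]\label{thm:sandwich}
Let $\varphi$ be Lipschitz, let $T>0$, and assume (W) and (D). There are $C,c>0$, depending only on $T$, $\|\nabla\varphi\|_\infty$ and the structure, such that if $\delta_\ve\le c$, then
\[
v_-\le(u^\ve-\ve)^+\le v_+\qquad\text{in }\R^N\times[0,T]
\]
for all limit solutions $v_\pm$ for data $(\varphi_\pm,w_\pm)$ such that
\[
\varphi_-\le\varphi-C\delta_\ve,\qquad\varphi_+\ge\varphi+C\delta_\ve^*,\qquad w_+\le w_0\le w_- .
\]
\end{theorem}

The proof compares two solutions with different activation energies. Only the parameter of the smaller solution carries a logarithm.

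\begin{lemma}[Comparison of two activation energies]\label{lem:two}
For $i=1,2$ let $u_i$ solve $(P_{\ve_i})$ with perturbation $W_i$, and let $|\nabla\varphi|\le L_0$. There are $C_3$ and $\ve_0$, depending only on $L_0$, $T$ and the structure, with the following property. Suppose that $\ve_1\le\ve_0$,
\[
C_3\Big(\ve_1\log\frac1{\ve_1}+\ve_2+\|(W_2-W_1)^+\|_\infty\Big)\le\sigma\le1,
\]
$u_1(\cdot,0)\le\max\{\varphi,\theta\ve_1\}$ and $u_2(\cdot,0)\ge\varphi+3\sigma$. Then $(u_1-\ve_1)^+\le(u_2-\ve_2)^+$ in $\overline{Q_T}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\ell$ be as in Proposition~\ref{prop:upper}, for $K=1$ and $\ve=\ve_1$; we may assume that $\ell\ge C_1\ve_1$. Let $\gamma$ be as in Proposition~\ref{prop:strict}. For $C_3$ large,
\[
\ve_2\le\gamma\sigma,\qquad2\ell\le\gamma\sigma,\qquad g(W_2)-\gamma\sigma\le g(W_1)-\Lambda\ve_1 .
\]
Let $z_2$ be the function given by Proposition~\ref{prop:strict} for $u_2$ and $\varphi+3\sigma$, and let $z=z_2-\ell$. Then $\{z>-\ell\}=\{z_2>0\}$ and $\{|z|<\ell\}\subset\{0<z_2<\gamma\sigma\}$. So \eqref{eq:z} holds for $(\ve_1,W_1)$. Moreover $z(\cdot,0)-C_1\ve_1\ge\varphi+\sigma-2\ell\ge\varphi$. By case (b) of Proposition~\ref{prop:upper}, $u_1\le\max\{z_2,\ve_1\}$. Hence $(u_1-\ve_1)^+\le z_2\le(u_2-\ve_2)^+$.
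\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Take $C=6C_3+2$, and let $u_j^\pm$ be sequences that define $v_\pm$.

For the upper bound, apply Lemma~\ref{lem:two} with $u_1=u^\ve$, $u_2=u_j^+$, $\sigma=2C_3\delta_\ve^*$, and $\varphi+\rho_\ve$ in place of $\varphi$. For the lower bound, apply it with $u_1=u_j^-$, $u_2=u^\ve$, $\sigma=2C_3\delta_\ve$, and $\varphi-\rho_\ve-3\sigma$ in place of $\varphi$.

In both cases the hypotheses hold for large $j$, since $\ve_j\log(1/\ve_j)$ and the errors in the data of $u_j^\pm$ tend to zero. Now let $j\to\infty$.
\end{proof}

\subsection{Starshaped data and generic data}
We first recall why, for any $(\varphi,w_0)$, there is a limit solution such that
\begin{equation}\label{eq:holder}
|v(x,t)-v(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)\qquad\text{in }\overline{Q_T},
\end{equation}
with $C$ depending only on $T$, $\|\nabla\varphi\|_\infty$ and the structure; compare \cite{CV,FW00}.

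Take $W^\ve=w_0$ and $Y(\cdot,0)=\varphi^+$, and let $U=(Y-y_1\ve)^+$. Since $|\nabla Y|\le L$ and $\Hop Y\le0$, we have $Y(x,t+\tau)\le Y(x,t)+C\sqrt\tau$. So if $U(x,t)>0$, then $Y$ is caloric in the backward cylinder at $(x,t)$ of radius $c\min\{U,\sqrt t\}$. The interior estimate for $\nabla Y$ gives $|U_t|\le C/\min\{U,\sqrt t\}$. Integrating the time derivative of $\max\{U,\sqrt\tau\}$ we get $|U(x,t+\tau)-U(x,t)|\le C\sqrt\tau$. The Arzel\`a--Ascoli theorem now provides $v$.

Let $G_R=B_R\times(0,R^2)$. We say that \emph{the rates} \eqref{eq:rates} \emph{hold for} $(\varphi,w_0)$ if the limit solution $v$ is unique and every family $u^\ve$ satisfying (W) and (D) has the following property. For each $R>0$ and each compact set $\mathcal K\subset\{v>0,\ t>0\}$ there is $C$ such that, for small $\ve$,
\begin{equation}\label{eq:rates}
\begin{gathered}
-C\delta_\ve\le u^\ve-v\le C\delta_\ve^*\ \text{ in }\mathcal K,\qquad\int_{G_R}(v-u^\ve)^+\le C\delta_\ve,\\
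\int_{G_R}(u^\ve-v)^++\big|G_R\cap(\{u^\ve>\ve\}\,\triangle\,\{v>0\})\big|\le C\delta_\ve^* .
\end{gathered}
\end{equation}

\begin{corollary}[Starshaped data]\label{cor:star}
Let $\varphi$ be Lipschitz and let $w_0$ be a perturbation. Suppose that, for one choice of the sign,
\[
\pm(\varphi-x\cdot\nabla\varphi)\ge c_0>0\ \text{ a.e.},\qquad\lambda\mapsto\pm w_0(\lambda x,\lambda^2t)\ \text{ is nondecreasing}.
\]
Then the rates \eqref{eq:rates} hold, and $|u^\ve-v|\le C\sqrt{\delta_\ve^*}$ in $G_R$. With the upper sign, if $v$ has a finite extinction time $T_e>0$, then the time $T_\ve$ at which $\{u^\ve>\ve\}$ disappears satisfies $-C\delta_\ve\le T_\ve-T_e\le C\delta_\ve^*$.
\end{corollary}

The upper sign covers all the data of \cite[Theorem~3.6]{FB}, now for all times and with no classical solution assumed. Indeed, hypothesis (H) there gives $u_0-x\cdot\nabla u_0\ge c$ in $\{u_0>0\}$. Outside this set we let $\varphi$ be $1$ minus its Minkowski functional, so that $\varphi-x\cdot\nabla\varphi=1$. For such data the uniqueness of the limit is known \cite{Pet,FW04}. The lower sign corresponds to a starshaped burnt region.

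\begin{corollary}[Generic data]\label{cor:generic}
For every Lipschitz $\varphi$ and every perturbation $w_0$, the rates \eqref{eq:rates} hold for $(\varphi+\sigma,w_0)$ for almost every $\sigma\in\R$.
\end{corollary}

\begin{proof}[Proof of the corollaries]
\emph{Step 1: a criterion.} Let $v_\sigma$, $|\sigma|\le\frac12$, be limit solutions that satisfy \eqref{eq:holder} uniformly, with $v_0$ a limit solution for $(\varphi,w_0)$. We make two assumptions. The first is that, for every $T$, every family satisfying (W) and (D) obeys for small $\ve$
\begin{equation}\label{eq:trap}
v_{-\sigma}\le(u^\ve-\ve)^+\le v_{\sigma'}\ \text{ in }Q_T\qquad\text{if }C\delta_\ve\le\sigma\le\tfrac12,\quad C\delta_\ve^*\le\sigma'\le\tfrac12 .
\end{equation}
The second is that, for every integer $R$, the function
\[
m_R(\sigma)=\int_{G_R}\big(v_\sigma+\mathbf 1_{\{v_\sigma>0\}}\big)
\]
satisfies $m_R(\sigma)-m_R(0)=O(|\sigma|)$.

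By \eqref{eq:trap}, every limit solution for $(\varphi,w_0)$ lies between $v_{-\sigma}$ and $v_\sigma$ for all $\sigma>0$. With the second assumption this gives uniqueness and the integral bounds in \eqref{eq:rates}. By \eqref{eq:holder}, $v_\sigma\to v_0$ locally uniformly. So for small $\sigma$ the difference $v_\sigma-v_0$ is caloric in a fixed neighbourhood of $\mathcal K$, and its supremum on $\mathcal K$ is controlled by its $L^1$ norm. This gives the remaining bound.

\emph{Step 2: generic data.} For each $\sigma\in\R$ choose a limit solution $v_\sigma$ for $(\varphi+\sigma,w_0)$ that satisfies \eqref{eq:holder}. Letting $\ve\to0$ in Theorem~\ref{thm:sandwich} shows that $v_\sigma$ is nondecreasing in $\sigma$. Hence, outside a null set, all the monotone functions $m_R$ are differentiable. Step~1 applies around each such point, and \eqref{eq:trap} is given by Theorem~\ref{thm:sandwich}.

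\emph{Step 3: starshaped data.} Let $v$ be a limit solution that satisfies \eqref{eq:holder}, and let
\[
v_\sigma(x,t)=\lambda\,v(x/\lambda,t/\lambda^2),\qquad\lambda=1\pm\sigma .
\]
This dilation takes solutions of $(P_\ve)$ to solutions of $(P_{\lambda\ve})$. So, after doubling $C_W$, the function $v_\sigma$ is a limit solution for $\varphi^\lambda=\lambda\varphi(x/\lambda)$ and $w_0^\lambda=w_0(x/\lambda,t/\lambda^2)$.

We have $\partial_\lambda\varphi^\lambda(x)=(\varphi-y\cdot\nabla\varphi)(y)$ at $y=x/\lambda$. Hence $\varphi^\lambda\ge\varphi+c_0\sigma$ and $w_0^\lambda\le w_0$ for $\sigma\ge0$, with the reverse inequalities for $\sigma\le0$. Theorem~\ref{thm:sandwich} gives \eqref{eq:trap}. Moreover
\[
m_R(\sigma)=\lambda^{N+2}\int_{G_{R/\lambda}}\big(\lambda v+\mathbf 1_{\{v>0\}}\big)
\]
is Lipschitz in $\sigma$, so Step~1 applies. By \eqref{eq:holder}, $|v_\sigma-v|\le C|\sigma|^{1/2}$ in $G_R$, which gives the uniform bound. Finally, $v_\sigma$ becomes extinct at time $\lambda^2T_e$, and once $u^\ve\le\ve$ everywhere this remains true. So \eqref{eq:trap} gives the bounds for $T_\ve$.
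\end{proof}

\subsection{The logarithm is necessary}
Here $N=1$, $w^\ve\equiv0$, $g=g(0)$ and $b(y)=yf(y)$. The example extends to every dimension by adding variables. We first show that a layer of burnt gas of width $R$, in the inner scale, survives for at most a time exponential in $R$.

\begin{lemma}[Quenching]\label{lem:quench}
There are $C_*$ and $R_0$, depending only on $f$, with the following property. Let $R\ge R_0$, and let $y$ be a solution of $y_t=y_{xx}-b(y)$ such that $y\ge g\,(|x|-R)^+$ for $0\le t\le e^{C_*R}$. Then $y\ge1$ for all $t\ge e^{C_*R}$.
\end{lemma}

\begin{proof}
Let $b(y)\le C_0y$ and $C_4=C_0+2$. We take $R$ large throughout. Within distance $2R$ of any point there is a unit interval on which $y(\cdot,0)\ge1$. Since $e^{C_0t}y$ is supercaloric,
\[
y(\cdot,R)\ge e^{-C_0R}(4\pi R)^{-1/2}e^{-R}\ge e^{-C_4R}.
\]
Let $m=e^{-3C_4R}$ and $X=m^{-4}$. Let $\phi$ solve
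\[
\phi''=m^7\phi'+b(\phi)\ \text{ on }[0,\infty),\qquad\phi(0)=m,\quad\phi'(0)=0 .
\]
The function $\phi$ is increasing, and we claim that
\begin{equation}\label{eq:phi}
\phi(2R)\le e^{-C_4R},\qquad\phi'\le g-cm^2\ \text{ on }[0,2X],\qquad\phi(1/m)\ge1 .
\end{equation}
The first bound follows from $(\phi+\phi')'\le C_4(\phi+\phi')$. For the second, $(e^{-2m^7x}\phi'^2)'\le2b(\phi)\phi'$ gives $\phi'^2\le e^{4m^3}(g^2-2B(m))$ on $[0,2X]$, and $B(m)\ge cm^2$. For the third, $\phi'^2\ge2(B(\phi)-B(m))\ge cm(\phi-m)$ as long as $\phi\le1$, so $\phi$ reaches $1$ before $x=C/\sqrt m$.

Consider $\underline y=\phi(|x|+m^7(t-R))$ for $|x|\le X$ and $R\le t\le R+m^{-8}$. It solves the equation for $x\ne0$ and has a convex corner at $x=0$, so it is a subsolution. With $C_*=25C_4$ we have $R+m^{-8}\le e^{C_*R}$.

We check $\underline y\le y$ on the parabolic boundary, using \eqref{eq:phi}. At $t=R$ we have $\underline y\le e^{-C_4R}$ for $|x|\le2R$, and $\underline y\le1+g(|x|-2R)\le g(|x|-R)$ for $2R\le|x|\le X$. At $|x|=X$,
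\[
\underline y\le m+(g-cm^2)(X+m^{-1})\le gX-cm^{-2}+gm^{-1}+1\le g(X-R).
\]
Hence $\underline y\le y$. At time $R+m^{-8}$ we get $y\ge\phi(1/m)\ge1$ for $|x|\le X$, while $y\ge g(X-R)\ge1$ elsewhere. The constant $1$ is a solution, so $y\ge1$ from then on.
\end{proof}

\begin{theorem}[Collision of two fronts]\label{thm:log}
Assume (F), and let $A$, $V_a$ and $t_*=a^2$ be as in Section~\ref{sec:collision}. Let $u^\ve$ solve \eqref{eq:Peps} with $w^\ve\equiv0$ and $u^\ve(x,0)=A(|x|-a)^+$. Then $u^\ve\to V_a$ uniformly on bounded time intervals. For every compact $\mathcal K\subset\R\times(t_*,\infty)$ there is $c>0$ such that, for small $\ve$,
\[
u^\ve-V_a\ge c\,\ve\log\frac1\ve\ \text{ in }\mathcal K,\qquad(u^\ve-V_a)(0,t_*)\ge c\Big(\ve\log\frac1\ve\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
\emph{Early quenching.} By \eqref{eq:Va} and Proposition~\ref{prop:lower} with $K=0$, we have $u^\ve\ge V_a-C\ve$ for $t\le t_*$. Let
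\[
t_1=t_*-\frac a{2C_*}\,\ve\log\frac1\ve,\qquad t_2=t_1+\ve,\qquad R=\frac1{2C_*}\log\frac1\ve+\frac Cg .
\]
By \eqref{eq:Va}, $u^\ve\ge g(|x|-R\ve)^+$ for $t_1\le t\le t_*$. For small $\ve$ we have $t_2<t_*$ and $e^{C_*R}\le1/\ve$. So Lemma~\ref{lem:quench} applies to $y=\ve^{-1}u^\ve(\ve x,t_1+\ve^2t)$. It shows that $u^\ve\ge\ve$ for $t\ge t_2$, and therefore $u^\ve$ is caloric for $t>t_2$.

\emph{The excess.} Let $\Gamma$ be the heat kernel. For $t\ge t_2$, Duhamel's formula gives
\[
(u^\ve-V_a)(x,t)\ge-C\ve+g\sum_\pm\int_{t_2}^{\min\{t,t_*\}}\Gamma(x\pm r(s),t-s)\,ds .
\]
On $\mathcal K$ the integrand is bounded below by a positive constant. At $(0,t_*)$ it is at least $c(t_*-s)^{-1/2}$, by \eqref{eq:Va}. Since $t_*-t_2\ge c\,\ve\log(1/\ve)$, both inequalities follow. We also see that $u^\ve\ge V_a-C\ve$ for all times.

\emph{Convergence.} For small $\tau>0$, the function $V_a(x,t+\tau)$ is a regular classical solution on $[0,t_*-2\tau]$. To obtain $\bar v$, replace $h^+$ by $h$ and smooth $|x|$ near $0$. Its initial value is at least $u^\ve(\cdot,0)$, because $h(\xi)\ge A\xi$. By comparison and Theorem~\ref{thm:classical}, $u^\ve\le V_a(\cdot,\cdot+\tau)+C_\tau\ve$ on that interval. Afterwards $u^\ve$ lies below the solution of the heat equation with the same values at $t_*-2\tau$. We let $\ve\to0$ and then $\tau\to0$. As $V_a$ is uniformly continuous, we get $(u^\ve-V_a)^+\to0$ uniformly.
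\end{proof}

\begin{remark}
Let $\varphi=A(|x|-a)$. For $\sigma<Aa$, the limit solution for $\varphi+\sigma$ is $V_{a-\sigma/A}$. Since $V_a(x,t)=aV_1(x/a,t/a^2)$, it depends smoothly on $\sigma$ after the collision. Hence Theorem~\ref{thm:sandwich} is false if $\ve\log(1/\ve)$ is replaced by any quantity of smaller order.

The same holds for Corollary~\ref{cor:generic}, because Theorem~\ref{thm:log} applies to every $\sigma<Aa$. Finally $\varphi-x\varphi'=-Aa$, so Corollary~\ref{cor:star} applies with the lower sign. Both of its rates, $\delta_\ve^*$ and $\sqrt{\delta_\ve^*}$, are attained.
\end{remark}

\section{Conclusions}

For data accurate to order $\ve$, the distance from \eqref{eq:Peps} to a regular classical solution of \eqref{eq:P} with a free boundary is exactly of order $\ve$, whatever the geometry. For arbitrary Lipschitz data, passing to the limit costs no more than changing the datum by $O(\ve)$ from below and $O(\ve\log(1/\ve))$ from above. A collision of fronts shows that this logarithm is really present.

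Three points are not settled here. (i) Our example has a starshaped burnt region. We do not know whether the logarithm can occur after the first singularity of a starshaped fresh pocket, which is the upper sign in Corollary~\ref{cor:star}. (ii) We do not know whether (F$_1$) is needed in Theorem~\ref{thm:sandwich} when the perturbation is not constant. (iii) We have not treated the numerical scheme of \cite{FB}; our proof of the lower bound would require a discrete form of Lemma~\ref{lem:grad}.

\end{document}
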